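\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dbra}[1]{[\![#1]\!]}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\basc}{basc}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\fexc}{fexc}

\title[Short proofs for type C hypersimplices]{Short proofs of two formulas for the $h^*$-polynomials of type C hypersimplices}
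\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abram and Bastidas found two formulas for the $h^*$-polynomials of the half-open hypersimplices of type C. One involves circular descents and big ascents, and the other involves flag-excedances and Coxeter descents. We give short, self-contained proofs of both. The first follows by moving each point slightly towards the fundamental alcove. The second follows from an explicit bijection between lattice points and labeled signed permutations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider an $n$-dimensional polytope $P\subset\RR^n$ whose vertices belong to a lattice $\Lambda$, possibly with some facets removed. For positive integers $r$, the count $|rP\cap\Lambda|$ is given by a polynomial $L_P(r)$. The \defn{$h^*$-polynomial} of $P$ is the numerator in
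\[
\sum_{r\geq0}L_P(r)\,t^r=\frac{h^*_P(t)}{(1-t)^{n+1}}.
\]
This paper concerns two descriptions of this numerator for the hypersimplices of type C.

\subsubsection*{The classical (type A) case}

The half-open hypersimplices of type A are the slices $k-1<y_1+\dots+y_n\leq k$ of the cube $[0,1]^n$, with the origin added to the first slice. Li \cite{Li} proved two formulas for their $h^*$-polynomials. One counts covers in a partial order on permutations. The other, conjectured by Stanley, is
\begin{equation}\label{eq:Li}
h^*(t)=\sum_{\substack{w\in\Sym_n\\ \exc(w)=k-1}}t^{\des(w)},
\end{equation}
where $\exc$ and $\des$ count excedances and descents.

\subsubsection*{New proofs for type C hypersimplices}

Lam and Postnikov \cite{LP} attached hypersimplices to every crystallographic root system. In type $C_n$ they are the slices
\[
\Delta_{C_n,k}:=\{x\in\Pi_{C_n}\mid k-1\leq 2x_n\leq k\}
\]
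of the parallelepiped
\[
\Pi_{C_n}:=\{x\in\RR^n\mid 0\leq 2x_1,\ x_2-x_1,\ \dots,\ x_n-x_{n-1}\leq1\},
\]
and the lattice is $\Lambda=\frac12\ZZ^n$. The \defn{half-open hypersimplex} $\Delta'_{C_n,k}$ is defined by the same inequalities, except that $k-1<2x_n$ is required when $k\geq2$.

Write $\BB_n$ for the group of signed permutations, and put $X_n:=\{w\in\BB_n\mid w^{-1}(1)>0\}$. The two theorems below are due to Abram and Bastidas \cite{AB}. The statistics in them are defined in Section~\ref{s:background}.

\begin{mainthm}\label{t:A}
For all $n,k\geq1$,
\[
h^*_{\Delta'_{C_n,k}}(t)=\sum_{\substack{w\in X_n\\ \cdes(w^{-1})=k}}t^{\basc(w)}.
\]
\end{mainthm}

The proof in \cite{AB} identifies a poset on $X_n$ with an interval in the weak order of the affine Weyl group. It then applies a shellability theorem and Stanley's formula for shellable triangulations. In Section~\ref{s:A} we need none of these. It is enough to count the defining inequalities of an alcove that one fixed point violates.

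\begin{mainthm}\label{t:B}
For all $n,k\geq1$,
\[
h^*_{\Delta'_{C_n,k}}(t)=\sum_{\substack{w\in X_n\\ \fexc(w)=k-1}}t^{\des_B(w)}.
\]
\end{mainthm}

The proof in \cite{AB} starts from a generating function of Foata and Han \cite{FH} for flag-excedances and flag-descents. It computes a three-variable series for each side and finds that the two agree. In Section~\ref{s:B} we replace all of this, including the Foata--Han identity, by one bijection, given by formula \eqref{eq:y}. The same bijection proves \eqref{eq:Li}; see Remark~\ref{r:typeA}.

The only enumerative fact assumed in either proof is the binomial count of weakly increasing sequences.

\subsubsection*{Related work}

The simplices in Section~\ref{s:A} are the alcoves of \cite{LP}, indexed as in \cite{AB}. Using a generic point to choose which facets to remove is a standard device; see K\"oppe and Verdoolaege \cite{KV}. Sanyal and Stump \cite{SS} obtained big ascents from the Ehrhart theory of Lipschitz polytopes, and Bullock and Jiang \cite{BJ} decomposed general alcoved polytopes into half-open alcoves by means of shellings.

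Section~\ref{s:B} also builds on earlier ideas. The list $p$ used there comes from Foata's fundamental transformation \cite{FS}. Once signs are removed, Proposition~\ref{p:word} is known. It amounts to the Gessel--Reutenauer bijection \cite{GR} combined with Lyndon factorization, also called the bijective Burrows--Wheeler transform \cite{GS,Ku}. We prove it directly by a max--min recursion. Shareshian and Wachs \cite{SW} used necklaces and Lyndon factorization to enumerate excedances, and Hyatt \cite{Hy} extended their method to colored permutations. Our sequence $\rho$ is a signed variant of the compatible sequences in \cite{SW}.

Formula \eqref{eq:y} takes differences with a carry, as does Stanley's map on the cube \cite{St}, where the carries record descents. Han and Josuat-Verg\`es \cite{HJ} used Stanley's map to prove \eqref{eq:Li} and a colored extension, but their argument also needs inclusion--exclusion and a Foata--Han generating function. Here the carries record excedances directly. We have not found this correspondence with lattice points in the literature.

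\section{Background}\label{s:background}

We use the abbreviations $[n]:=\{1,\dots,n\}$, $\ol{i}:=-i$ and $\dbra{n}:=\{\ol{n},\dots,\ol{1},1,\dots,n\}$. The symbol $\chi(S)$ is $1$ if the statement $S$ is true and $0$ otherwise.

\subsection{Signed permutations}

The elements of $\BB_n$ are the bijections $w$ of $\dbra{n}$ that commute with negation. We write $w_i=w(i)$ and $w=w_1\cdots w_n$, and we set $w_0:=0$. The numbers of \defn{descents}, \defn{flag-excedances} and \defn{circular descents} are
\begin{align*}
\des_B(w)&:=|\{0\leq i<n\mid w_i>w_{i+1}\}|,\\
\fexc(w)&:=2\,|\{i\in[n]\mid w_i>i\}|+|\{i\in[n]\mid w_i<0\}|,\\
\cdes(w)&:=\chi(w_1<0)+2\,|\{i\in[n-1]\mid w_i>w_{i+1}\}|+\chi(w_n>0).
\end{align*}
The last is the statistic of \cite{LP} for the simple roots $2e_1,e_2-e_1,\dots,e_n-e_{n-1}$.

For $u,v\in\dbra{n}$, the notation $u\ll v$ means that $u<j<v$ for some $j\in\dbra{n}$. The number of \defn{big ascents}, $\basc(w)$, counts the adjacent pairs $(u,v)$ with $u\ll v$ in the sequence
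\[
\ol{w_1},\ w_1,\ w_2,\ \dots,\ w_n,\ \ol{w_n}.
\]
This sequence cannot be increasing, so $\basc(w)\leq n$.

\subsection{Counting chains}

Let $0\leq d\leq n$, and require $d$ specified inequalities of the chain
\begin{equation}\label{eq:chain}
0\leq a_1\leq\dots\leq a_n\leq r
\end{equation}
to be strict. The number of integer solutions is then $\binom{r+n-d}{n}$. This is a polynomial in $r$, and its generating function is $t^d/(1-t)^{n+1}$. Hence, to prove that $h^*_P(t)=\sum_w t^{d(w)}$, it suffices to show that
\begin{equation}\label{eq:goal}
|rP\cap\Lambda|=\sum_w\binom{r+n-d(w)}{n}\qquad\text{for all }r\geq1.
\end{equation}

\section{Proof of Theorem \ref{t:B}}\label{s:B}

Fix $r\geq1$ and let $\cW:=\{0,1,\dots,2r\}^n$. As in \cite{AB}, we use the coordinates $y_1=2x_1$ and $y_i=2(x_i-x_{i-1})$ for $i\geq2$. They identify the lattice points of $r\Delta'_{C_n,k}$ with the $y\in\cW$ such that $y_1\leq r$ and
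\begin{equation}\label{eq:slice}
(k-1)r<y_1+\dots+y_n\leq kr,\qquad\text{or else}\quad y=0\text{ and }k=1.
\end{equation}
Each $y\in\cW$ satisfies \eqref{eq:slice} for exactly one $k\geq1$.

A \defn{labeling} of $w\in\BB_n$ is a sequence of integers $0=a_0\leq a_1\leq\dots\leq a_n\leq r$ such that $a_j<a_{j+1}$ whenever $w_j>w_{j+1}$. Thus $w$ has $\binom{r+n-\des_B(w)}{n}$ labelings. Let $\cC$ be the set of pairs $(w,a)$ with $w\in\BB_n$ and $a$ a labeling of $w$.

Given $(w,a)\in\cC$, let $\pi\in\Sym_n$ be the permutation that agrees with $w$ wherever $w$ is positive, and whose other entries have the same relative order as the negative entries of $w$. Write each cycle of $\pi^{-1}$ with its minimum last, and arrange the cycles by increasing minima. Erasing the parentheses gives a list $p_1,\dots,p_n$. With $p_0:=0$, we have
\begin{equation}\label{eq:foata}
\pi(p_i)=\max\bigl(p_{i-1},\ \min(p_i,\dots,p_n)\bigr).
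\end{equation}
Indeed, the inner minimum is the least element $\mu$ of the cycle containing $p_i$. If $p_i$ opens its cycle, then $\pi(p_i)=\mu>p_{i-1}$. Otherwise $\pi(p_i)=p_{i-1}>\mu$.

For $j\in[n]$, put
\[
b_j:=2a_j-\chi(w_j<0),\qquad
\rho_j:=a_j+\chi(w_j>j),\qquad
\varepsilon_j:=2\chi(w_j>j)+\chi(w_j<0),
\]
and let $\rho_0:=0$. Note that $\fexc(w)=\varepsilon_1+\dots+\varepsilon_n$. We attach to $(w,a)$ the word $c$ with letters $c_i:=b_{p_i}$, and the point $y$ with coordinates
\begin{equation}\label{eq:y}
y_i:=r\,\varepsilon_{p_i}+\rho_{p_i}-\rho_{p_{i-1}}\qquad(i\in[n]).
\end{equation}

\begin{example}
Take $r=3$, $w=\ol{5}\,4\,\ol{3}\,2\,1$ and $(a_1,\dots,a_5)=(1,1,2,2,3)$. Then $\pi=3\,4\,5\,2\,1$ and $\pi^{-1}=(5\,3\,1)(4\,2)$. On the positions $1,\dots,5$ we have
\[
b=(1,2,3,4,6),\qquad \rho=(1,2,2,2,3),\qquad \varepsilon=(1,2,1,0,0).
\]
Reading in the order $5,3,1,4,2$ gives $c=6\,3\,1\,4\,2$ and $y=(3,2,2,1,6)$. The coordinates of $y$ add up to $14$, so \eqref{eq:slice} holds with $k=5=\fexc(w)+1$.
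\end{example}

\begin{proposition}\label{p:word}
The map $(w,a)\mapsto c$ is a bijection from $\cC$ to $\cW$.
\end{proposition}

\begin{proposition}\label{p:carry}
For $(w,a)\in\cC$, the point $y$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It lies in $\cW$, and it determines $c$.
\item We have $y_1\leq r$ if and only if $w\in X_n$.
\item It satisfies \eqref{eq:slice} with $k=\fexc(w)+1$.
\end{enumerate}
\end{proposition}

The theorem follows at once from these two statements.

\begin{proof}[Proof of Theorem \ref{t:B}]
By Proposition~\ref{p:word} and (i), the map $(w,a)\mapsto y$ is an injection $\cC\to\cW$ between sets of equal size, so it is a bijection. By (ii) and (iii), the lattice points of $r\Delta'_{C_n,k}$ correspond to the pairs with $w\in X_n$ and $\fexc(w)=k-1$. Counting the labelings of each such $w$ gives \eqref{eq:goal} with $d=\des_B$.
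\end{proof}

It remains to prove the propositions.

\begin{proof}[Proof of Proposition \ref{p:word}]
The sequence $b$ records $a$ and the positions of the negative entries of $w$, and then $\pi$ determines $w$. So $(w,a)\mapsto(\pi,b)$ is a bijection from $\BB_n\times\ZZ^n$ to $\Sym_n\times\ZZ^n$. Under it, $a$ is a labeling of $w$ exactly when
\begin{equation}\label{eq:sorted}
0\leq b_1\leq\dots\leq b_n\leq2r,\qquad\text{and}\qquad \pi(j)<\pi(j+1)\ \text{ whenever }b_j=b_{j+1}.
\end{equation}
Indeed, the end conditions $a_1\geq\chi(w_1<0)$ and $a_n\leq r$ become $b_1\geq0$ and $b_n\leq 2r$. If $w_j$ and $w_{j+1}$ have the same sign, they compare as $\pi(j)$ and $\pi(j+1)$ do, and $b_{j+1}-b_j=2(a_{j+1}-a_j)$. If their signs differ, then $b_{j+1}-b_j$ is odd, and it is positive exactly when $a_{j+1}-a_j\geq\chi(w_j>w_{j+1})$.

The pairs satisfying \eqref{eq:sorted} correspond bijectively to the words $z\in\cW$, by $z_{\pi(j)}=b_j$. The inverse map sorts the letters of $z$, breaking ties from left to right. Hence $|\cC|=|\cW|$, and we only need to recover $z$ from $c$.

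For $\ell\geq0$, consider the words of length $\ell$
\[
I_\ell(j):=b_j\,b_{\pi(j)}\cdots b_{\pi^{\ell-1}(j)},\qquad\text{so that}\qquad I_{\ell+1}(j)=b_j\,I_\ell(\pi(j)).
\]
By \eqref{eq:sorted} and induction on $\ell$, we have $I_\ell(1)\leq\dots\leq I_\ell(n)$ in lexicographic order. Therefore $I_\ell$ commutes with $\max$ and $\min$, and \eqref{eq:foata} gives
\[
I_{\ell+1}(p_i)=c_i\,\max\Bigl(I_\ell(p_{i-1}),\ \min\bigl(I_\ell(p_i),\dots,I_\ell(p_n)\bigr)\Bigr),
\]
where the term $I_\ell(p_{i-1})$ is omitted for $i=1$. Starting from empty words, this recursion computes the list $I_\ell(p_1),\dots,I_\ell(p_n)$ from $c$ alone. Sorting the list gives $I_\ell(1),\dots,I_\ell(n)$. For $\ell=n!$, the last letter of $I_\ell(j)$ is $b_{\pi^{-1}(j)}=z_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:carry}]
We first claim that
\begin{equation}\label{eq:rho}
0=\rho_0\leq\rho_1\leq\dots\leq\rho_n\leq r.
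\end{equation}
Clearly $\rho_1\geq0$ and $\rho_n=a_n\leq r$. Let $j\in[n-1]$. If $a_j<a_{j+1}$, then $\rho_j\leq a_j+1\leq\rho_{j+1}$. If $a_j=a_{j+1}$, then $w_j<w_{j+1}$, so $w_j>j$ implies $w_{j+1}>j+1$. This proves the claim.

(i) Fix $i\in[n]$, and write $j=p_i$ and $s=\rho_{p_{i-1}}$. If $w_j<0$, then $a_j\geq1$, because $b_j\geq0$. If $w_j>0$, then $w_j=\pi(j)$, and \eqref{eq:foata} shows that $w_j>j$ exactly when $p_{i-1}>j$. By \eqref{eq:rho}, it follows that $a_j+1=\rho_j\leq s$ when $w_j>j$, and $a_j=\rho_j\geq s$ when $0<w_j\leq j$. So there are three cases:
\[
\begin{array}{ccccc}
\toprule
\text{case}&\text{bounds on }a_j&c_i&\rho_j&s+y_i\\
\midrule
0<w_j\leq j&s\leq a_j\leq r&2a_j&a_j&a_j\in[s,\,r]\\
w_j<0&1\leq a_j\leq r&2a_j-1&a_j&r+a_j\in[r+1,\,2r]\\
w_j>j&0\leq a_j<s&2a_j&a_j+1&2r+1+a_j\in[2r+1,\,2r+s]\\
\bottomrule
\end{array}
\]
The intervals in the last column are disjoint and contained in $[s,s+2r]$. Thus $0\leq y_i\leq2r$, and $s+y_i$ determines both the case and $a_j$. So $\rho_{p_{i-1}}$ and $y_i$ determine $c_i$ and $\rho_{p_i}$. Since $\rho_{p_0}=0$, induction on $i$ shows that $y$ determines $c$.

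(ii) For $i=1$ we have $s=0$, which rules out the third case. Hence $y_1\leq r$ if and only if $w_{p_1}>0$. As $\pi(p_1)=1$, this says that $1$ is one of the positive entries of $w$, that is, $w\in X_n$.

(iii) The sum of \eqref{eq:y} over $i$ telescopes to
\[
y_1+\dots+y_n=r\fexc(w)+\rho_{p_n}.
\]
If $\rho_{p_n}\geq1$, we are done by \eqref{eq:rho}. Suppose that $\rho_{p_n}=0$. Then $\rho_j=0$ for all $j\in[p_n]$, and the table gives $0<w_j\leq j$ for these $j$. So $w$ and $\pi$ fix $1,\dots,p_n$. Every cycle of $\pi$ has its minimum among these numbers, so $p_n=n$ and $w$ is the identity. Thus $\fexc(w)=0$ and $y=0$, as \eqref{eq:slice} allows.
\end{proof}

\begin{remark}\label{r:typeA}
To obtain \eqref{eq:Li}, run the same argument for $w=\pi\in\Sym_n$, with $\cW=\{0,\dots,r\}^n$, $b=a$ and $\varepsilon_j=\chi(w_j>j)$. Part (ii) is not needed. The middle row of the table disappears, and in the other two rows $c_i=a_j$, while $s+y_i$ equals $a_j\in[s,r]$ or $r+1+a_j\in[r+1,r+s]$.
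\end{remark}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

We extend the coordinates of every vector $x\in\RR^n$ to $\dbra{n}$ by $x_{\ol{j}}:=-x_j$. Call $x$ \defn{generic} if $x_u-x_v\notin\ZZ$ for all distinct $u,v\in\dbra{n}$. Fix a point $q$ with
\[
0<q_1<\dots<q_n<\tfrac12.
\]
Then $0<q_v-q_u<1$ for all $u<v$ in $\dbra{n}$, so $q$ is generic.

For $w\in X_n$, define $m=m(w)\in\ZZ^n$ by
\[
m_1=0,\qquad m_{j+1}-m_j=\chi\bigl(w^{-1}(j)>w^{-1}(j+1)\bigr)\quad(j\in[n-1]).
\]
Let $A_w$ be the open simplex of points $x$ for which $f:=x-m$ satisfies
\begin{equation}\label{eq:alcove}
0<f_{w_1}<\dots<f_{w_n}<\tfrac12.
\end{equation}

\begin{proposition}\label{p:alcoves}
A generic point lies in at most one $A_w$. It belongs to $\Delta_{C_n,k}$ if and only if it lies in $A_w$ for some $w\in X_n$ with $\cdes(w^{-1})=k$.
\end{proposition}

\begin{proposition}\label{p:walls}
For $w\in X_n$, exactly $\basc(w)$ of the $n+1$ inequalities \eqref{eq:alcove} fail at $x=q$.
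\end{proposition}

Again we deduce the theorem before proving the propositions.

\begin{proof}[Proof of Theorem \ref{t:A}]
Given $x\in\RR^n$, let $x'=(1-\delta)x+\delta q$ with $\delta>0$ small. Consider the affine functions $g(x)=x_u-x_v-h$, with $u\neq v$ and $h\in\ZZ$. None vanishes at $q$, and only finitely many vanish somewhere on the segment from $x$ to $q$. So for small enough $\delta$ the point $x'$ is generic, and every such $g$ satisfies
\[
g(x')>0\iff
\begin{cases}
g(x)\geq0&\text{if }g(q)>0,\\
g(x)>0&\text{if }g(q)<0.
\end{cases}
\]
Up to scaling, these functions give all the inequalities defining $\Delta_{C_n,k}$ and $A_w$.

The only inequality of $\Delta_{C_n,k}$ that fails at $q$ is $k-1\leq2x_n$, and it fails only when $k\geq2$. Hence $x'\in\Delta_{C_n,k}$ if and only if $x\in\Delta'_{C_n,k}$. Likewise, $x'\in A_w$ if and only if $x\in A'_w$, where $A'_w$ is defined by making weak those inequalities in \eqref{eq:alcove} that hold at $q$. Applying Proposition~\ref{p:alcoves} to $x'$ gives
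\[
\Delta'_{C_n,k}=\bigsqcup_{\substack{w\in X_n\\ \cdes(w^{-1})=k}}A'_w.
\]
The substitution $a_i=2rf_{w_i}$ identifies $A'_w\cap\frac1r\Lambda$ with the integer solutions of \eqref{eq:chain} in which certain inequalities are strict. By Proposition~\ref{p:walls}, there are $\basc(w)$ strict ones. This gives \eqref{eq:goal} with $d=\basc$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:alcoves}]
A generic $x$ has a unique expression $m+f$ with $m\in\ZZ^n$ and all $|f_j|<\frac12$. The numbers $f_u$ for $u\in\dbra{n}$ are distinct, so exactly one $w\in\BB_n$ satisfies \eqref{eq:alcove}. This proves the first statement. Moreover, $f_u<f_v$ if and only if $w^{-1}(u)<w^{-1}(v)$, and $f_u$ has the sign of $w^{-1}(u)$. Now
\begin{align*}
0\leq2x_1\leq1&\iff m_1=0\text{ and }f_1>0,\\
0\leq x_{j+1}-x_j\leq1&\iff m_{j+1}-m_j=\chi(f_j>f_{j+1}).
\end{align*}
So $x\in\Pi_{C_n}$ if and only if $w\in X_n$ and $m=m(w)$. In that case $\lceil2x_n\rceil=2m_n+\chi(f_n>0)=\cdes(w^{-1})$.
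\end{proof}

\begin{proof}[Proof of Proposition \ref{p:walls}]
On passing from an element of $\dbra{n}$ to the next one, $m$ rises by $1$ if $w^{-1}$ falls, and is unchanged otherwise. This holds by definition for positive elements and by symmetry for negative ones. It holds for the step from $\ol{1}$ to $1$ because $w\in X_n$.

The first $n$ inequalities in \eqref{eq:alcove} are $f_u<f_v$, where $(u,v)$ runs over the adjacent pairs of $\ol{w_1},w_1,\dots,w_n$. For each such pair, $w^{-1}(v)$ immediately follows $w^{-1}(u)$ in $\dbra{n}$. At $x=q$ the inequality reads
\[
m_v-m_u<q_v-q_u.
\]
If $u>v$, then $w^{-1}$ falls somewhere between $v$ and $u$. The left side is then at most $-1$, and the inequality holds. If $u<v$, the inequality fails exactly when $w^{-1}$ falls somewhere between $u$ and $v$. Since $w^{-1}(u)$ and $w^{-1}(v)$ are consecutive, this happens exactly when some element of $\dbra{n}$ lies strictly between $u$ and $v$. So the inequality fails if and only if $u\ll v$.

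The last inequality, $q_{w_n}-m_{w_n}<\frac12$, fails exactly when $m_{w_n}<0$. If $w_n>0$, then $m_{w_n}\geq0$. If $w_n<0$, then $w^{-1}$ goes from $n$ to $\ol{n}$ between $w_n$ and $\ol{w_n}$, so $m_{w_n}<m_{\ol{w_n}}=-m_{w_n}$. Thus the inequality fails if and only if $w_n<0$. As $w_n\neq\ol{1}$ for $w\in X_n$, this is equivalent to $w_n\ll\ol{w_n}$.
\end{proof}

\end{document}
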